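# Two spectra do not determine a radial potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rundell and Sacks conjectured that a radial potential on the unit ball is determined by its Dirichlet spectra for any two distinct angular momenta. We show that this is false for every pair of angular momenta: arbitrarily many potentials can share both spectra. We also show that the confluent form of the conjecture is true. One spectrum and its derivative in the angular momentum always determine the potential.

## 1. Introduction

For real $q\in L^2(0,1)$ and an integer $\ell\ge0$, let
$$H_\ell(q)=-\frac{d^2}{dx^2}+\frac{\ell(\ell+1)}{x^2}+q(x),$$
with form domain $H^1_0(0,1)$. This is the part of the Dirichlet operator $-\Delta+q(|x|)$ on the unit ball of $\mathbb R^3$ with angular momentum $\ell$. Its eigenvalues are $\lambda_1(\ell,q)<\lambda_2(\ell,q)<\cdots$.

Borg's problem, in which two spectra come from two boundary conditions, is uniformly stable (Savchuk and Shkalikov [11]). Buterin [2] isolated the step that carries over to other problems. He showed that a polynomial times a sine-type function with asymptotically separated zeros is recovered from its zeros with uniform Lipschitz bounds. What remains is to recover the operator from its characteristic functions.

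The characteristic functions of $H_\ell(q)$ reduce to Buterin's class. But for the natural two-spectra problem on the ball, it was not known whether the remaining step is possible at all.

**Conjecture** (Rundell and Sacks [10]; see also [5]). If $\ell_1\ne\ell_2$, the spectra of $H_{\ell_1}(q)$ and $H_{\ell_2}(q)$ determine $q$.

The best previous results are as follows.

* One spectrum leaves an infinite-dimensional family of potentials, parametrized by norming constants [3, 7, 9, 12].
* For odd $\ell_2-\ell_1$, the set of potentials with two given spectra is locally finite-dimensional (Carlson and Shubin [4]).
* Gobin, Grébert, Helffer and Nicoleau [5] proved uniqueness near $q=0$ for the pairs $(0,1)$, $(1,2)$, $(0,3)$. They also proved global uniqueness from infinitely many angular momenta satisfying a Müntz condition. Local results for Dirac-type operators are in [6].

We settle the global question for all pairs.

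**Theorem 1.** *Let $0\le\ell_1<\ell_2$ and $K\ge1$ be integers. There are distinct real potentials $q_0,\dots,q_K\in L^2(0,1)$, with $q_0\in C_c^\infty(0,1)$, such that*
$$\lambda_n(\ell_\nu,q_r)=\lambda_n(\ell_\nu,q_0)\qquad(n\ge1,\ \nu=1,2,\ r=1,\dots,K).$$

In particular, no stability estimate holds on large balls of potentials. Our examples have large norm, and we do not decide uniqueness near $q=0$ for the pairs left open in [5].

In the limit $\ell_2\to\ell_1$ the data become $\lambda_n$ and $\partial_\ell\lambda_n=(2\ell+1)\int_0^1x^{-2}\psi_n^2$, where $\psi_n$ is the normalized eigenfunction.

**Theorem 2.** *For each integer $\ell\ge0$, the numbers $\lambda_n(\ell,q)$ and $\int_0^1x^{-2}\psi_n^2\,dx$, $n\ge1$, determine $q$ among all real potentials in $L^2(0,1)$.*

**The idea behind Theorem 1.** A deep narrow well at $x=\xi$ contributes one eigenvalue to each spectrum, and the difference of these two eigenvalues encodes $\xi$. With several wells, the spectra do not record which eigenvalues belong together. We use reflectionless wells, so that changing the pairing hardly affects the other eigenvalues. A small correction then removes this effect up to a finite-dimensional obstruction. We cancel the obstruction by choosing the positions of the wells.

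## 2. Preliminaries

Put
$$c_\nu=\ell_\nu(\ell_\nu+1),\quad V_\nu=\frac{c_\nu}{x^2},\quad c=c_2-c_1,\quad W=V_2-V_1,\quad \varphi(x)=\frac1x-x.$$
We speak of the *odd* or *even case* according to the parity of $\ell_2-\ell_1$. For functions, $\|\cdot\|$ is the $L^2$ norm.

### Bessel functions

The Riccati–Bessel functions satisfy
$$v_\ell(z)+iu_\ell(z)=e^{i(z-\ell\pi/2)}\Big(1+\frac{i\ell(\ell+1)}{2z}+\cdots\Big),\tag{1}$$
where the bracket is a polynomial in $1/z$. With $\rho(z)=z/(1+z)$, we have $|u_\ell|\le C\rho^{\ell+1}$ and $|v_\ell|\le C\rho^{-\ell}$.

Let $\Phi_\ell=2u_\ell^2-1$. Following [7, 10], set
$$A_jw(x)=w(x)-4jx^{-2j}\int_0^xt^{2j-1}w(t)\,dt,\qquad U_\ell=A_1\cdots A_\ell .$$
The Bessel recurrences give $(\Phi_j+\Phi_{j-1})'=2j(\Phi_{j-1}-\Phi_j)/z$, that is, $\Phi_j=-A_j\Phi_{j-1}$. Hence
$$\Phi_\ell=-(-1)^\ell\, U_\ell\cos 2z.\tag{2}$$

On $L^2(0,\infty)$, $A_j$ is the Mellin multiplier $(\alpha-2j)/(\alpha+2j)$ on the line $\operatorname{Re}\alpha=-1/2$. Define
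$$U_*=-\frac1{2c}\,x\frac{d}{dx}(U_{\ell_2}-U_{\ell_1}).$$
The multipliers of $U_\ell$ and $U_*$ tend to $1$ at infinity. By partial fractions, $U_\ell-I$ and $U_*-I$ are linear combinations of the Hardy operators $A_j-I$.

**Lemma 1.** *Let $U$ be $U_{\ell_1}+U_{\ell_2}$ or $U_*$. If $w_n\rightharpoonup0$ and $Uw_n\to0$ in $L^2(0,\delta)$, then $w_n\to0$.*

*Proof.* The multiplier of each $A_j$ has modulus greater than $1$. So the multiplier of $U$ has no zeros, and $U$ is invertible on $L^2(0,\infty)$. Extend $w_n$ by zero. The part of $U$ mapping $L^2(0,\delta)$ to $L^2(\delta,\infty)$ has finite rank, so $Uw_n\to0$ in $L^2(0,\infty)$. ∎

### Wells

Fix $N\ge0$ and a small $\delta>0$. Fix a compact box $\Xi$ of points $\xi=(\xi_1<\dots<\xi_N)\in(0,1)^N$ for which the points $0,1,\xi_j,1-\xi_j$ are at mutual distances at least $3\delta$.

The parameter $\kappa$ tends to infinity. **All estimates are uniform** in large $\kappa$, in $\xi\in\Xi$, in $k\ge1$ and in the index $m$ below. Constants may depend on $\ell_1,\ell_2,N,\delta$.

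Let $\zeta\in C_c^\infty(-\delta,\delta)$ be even, with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Put
$$T(y)=\operatorname{sgn}y+\zeta(y)(\tanh\kappa y-\operatorname{sgn}y),\qquad s=-2\kappa T'.$$
Then $T'=\kappa(1-T^2)$ and $s=-2\kappa^2\operatorname{sech}^2\kappa y$, up to errors that are $O(\kappa^{-\infty})$ with all derivatives. Write $T_j=T(\cdot-\xi_j)$, $s_j=s(\cdot-\xi_j)$, and
$$Q=Q_\xi=\sum_js_j,\qquad f(x,k)=e^{ikx}\prod_j\frac{k+i\kappa T_j(x)}{k-i\kappa},\qquad b=\frac{k+i\kappa}{k-i\kappa},\qquad\omega=k^2+\kappa^2.$$
Direct differentiation gives
$$\begin{gathered}-f''+Qf=k^2f+O(\kappa^{-\infty}k^{-1}),\qquad \operatorname{Im}(\bar ff')=k+O(\kappa^{-\infty}k^{-1}),\\ |f|^2=1+\frac{Q}{2\omega}+O(\kappa^{-\infty}k^{-2}).\end{gathered}\tag{3}$$
The function $e^{-ikx}f$ has modulus at most $1$, variation $O(1)$ in $x$, and $k$-derivative $O(1/k)$. Thus, for every interval $I\subset[0,1]$,
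$$\int_0^1\big|1-|f|^2\big|\le\frac Ck,\qquad\Big|\int_Iwf^2\Big|\le\frac Ck\big(\sup_I|w|+\operatorname{Var}_Iw\big).\tag{4}$$

The continuous argument of $f$ goes from $0$ at $x=0$ to $\Theta(k)+N\pi$ at $x=1$, where
$$\Theta(k)=k-2N\arctan(k/\kappa),\qquad\Theta'=1-2N\kappa/\omega.$$
Define $k_m$ by $\Theta(k_m)=m\pi/2$, and let $f_m=f(\cdot,k_m)$. Then $f_m(1)^2=(-1)^m$, $k_m=m\pi/2+O(1)$, and
$$k_{m+1}-k_m=\frac\pi2+O\Big(\frac1{m+\kappa}\Big),\qquad f_{m\pm1}^2=e^{\pm i\pi x}f_m^2+O(1/m).\tag{5}$$
The frequencies $k_m$ are uniformly separated, so the Plancherel–Pólya inequality gives
$$\Big\|\sum a_me^{2ik_mx}\Big\|+\Big\|\sum a_mf_m^2\Big\|\le C\|a\|_{\ell^2}.\tag{6}$$
For the second sum, expand $f_m^2$ in powers of the $T_j$; the coefficients are bounded.

Up to $O(\kappa^{-\infty})$, a primitive of $e^{2iky}(k+i\kappa T)^2$ is $e^{2iky}(k^2-\kappa^2+2ik\kappa T)/(2ik)$. Hence $\int_0^1f^2=(f(1)^2-1)/(2ik)+O(k^{-2})$. With (3), this gives
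$$\operatorname{Re}\int_0^1f_m^2=O(m^{-2}),\qquad\int_0^1|f_m|^2=\Theta'(k_m)+O(m^{-2}).\tag{7}$$

Let $S=\operatorname{sech}$ and $\widehat w(t)=\int_{\mathbb R}e^{2itz}w(z)\,dz$. If $w,w',w''$ grow at most polynomially, integration by parts gives
$$\int_{\mathbb R}e^{2itz}(t+i\tanh z)^2S^2w\,dz=-\frac14\int_{\mathbb R}e^{2itz}S^2\,(w''+2S^2w)\,dz.\tag{8}$$
The equation $w''+2S^2w=0$ has the solutions $\tanh z$ and $1-z\tanh z$.

For a Schwartz function $w$ define the *bump* $w[a](x)=\zeta(x-a)\,w(\kappa(x-a))$. It has $L^1$ norm $O(1/\kappa)$, and supremum and variation $O(1)$. Let
$$\sigma=2S^2(1-z\tanh z),\qquad\sigma_j=\sigma[\xi_j].$$
Then $\int\sigma=\int S^2\sigma=2$. By (8),
$$\int f^2s_j'=O(\kappa^{-\infty}k^{-2}),\qquad\int f^2\sigma_j=O(\kappa^{-\infty}k^{-2}).\tag{9}$$
Here and below, the factor $k^{-2}$ in a cutoff error comes from two integrations by parts.

## 3. Eigenfunctions

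Call $q=Q_\xi+h$ *admissible* if $h$ is real and $\|h\|\le\kappa^{-1/3}$. Let $M_\nu=\{2n+\ell_\nu:n\ge1\}$. For $m=2n+\ell_\nu$ put
$$\lambda_{\nu,m}(q)=\lambda_{N+n}(\ell_\nu,q),\qquad \epsilon=(-1)^{\ell_\nu}=(-1)^m.$$
Let $g_{\nu,m}$ be the square of the corresponding normalized eigenfunction. It is the $L^2$ gradient of $\lambda_{\nu,m}$. A superscript $0$ refers to $N=0$, $q=0$.

With $k=k_m$, define
$$\Gamma_{\nu,m}=\begin{cases}2u_{\ell_\nu}\big((k-\tfrac{c_\nu}{2k})x\big)^2,&x\le\delta,\\[1mm] |f_m|^2-\epsilon\operatorname{Re}f_m^2+\dfrac{\epsilon c_\nu\varphi}{k}\operatorname{Im}f_m^2,&x>\delta,\end{cases}$$
$$\tau_m=\int_0^1\frac{|h|\,dx}{1+mx}+\Big|\int_0^1(1-x)hf_m^2\,dx\Big|.$$
Hilbert's inequality and (6) give $\|\tau\|_{\ell^2}\le C\|h\|$.

**Lemma 2.** *The following hold uniformly over admissible $q$.*

*(a) For large $\kappa$, $H_{\ell_\nu}(q)$ has exactly $N$ eigenvalues $\le1$. For fixed $m$, $g_{\nu,m}-g^0_{\nu,m}\prod_jT_j^2\to0$ uniformly on $[0,1]$.*

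*(b) We have $\lambda_{\nu,m}=k_m^2+O(1)$ and, uniformly on $[0,1]$,*
$$g_{\nu,m}=\frac{\Gamma_{\nu,m}}{\Theta'(k_m)}+\frac{E_m}{k_m}+O\Big(\frac1{m^2}+\frac{\tau_m}m\Big),\tag{10}$$
*where $|E_m|\le C\|h\|_{L^1}$ and $E_m$ does not depend on $\nu$.*

*Proof.* Write $\ell=\ell_\nu$, $u=u_\ell(kx)$, $v=v_\ell(kx)$. Let $y$ be the solution at energy $k^2$ with $y\sim u$ at $0$. Put
$$\eta(x,k)=\frac1{2i}\int_0^xh\,(|f|^2-\epsilon\bar f^{\,2}),\qquad R=\frac1{k^2}+\frac1k\int_0^1\frac{|h|\,dx}{1+kx}.$$
Note that $|\eta|+|\partial_k\eta|\le C\|h\|_{L^1}$.

*Step 1: $x\le\delta$.* Here $Q=0$. Variation of constants gives $y=\alpha u+\beta v$, with $\alpha=1+k^{-1}\int_0^xhvy$ and $\beta=-k^{-1}\int_0^xhuy$. By Gronwall's inequality,
$$y-u=O\big(k^{-1}\rho(kx)^{\ell+1}\big).\tag{11}$$
Therefore
$$\alpha+i\beta=1+\frac1k\int_0^xhu(v-iu)+O(k^{-2}),\qquad y^2=u^2+2(\alpha-1)u^2+2\beta uv+O(k^{-2}).$$
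By (1), $u(v-iu)=\frac1{2i}(1-\epsilon e^{-2ikx})+O\big((1+kx)^{-1}\big)$. Also $|\eta(x,k)|/(1+kx)\le kR$. Hence
$$\alpha+i\beta=1+\frac\eta k+O(R),\qquad2y^2=2u^2+\frac2k\operatorname{Re}\big(\eta-\epsilon e^{2ikx}\eta\big)+O(R).\tag{12}$$

*Step 2: $x\ge\delta$.* Define a complex function $a(x)$ by $y=\operatorname{Im}(af)$ and $y'=\operatorname{Im}(af')$. By (3),
$$a'=\frac{V_\nu+h}{2ik}\big(a|f|^2-\bar a\bar f^{\,2}\big)+O\big(\kappa^{-\infty}k^{-2}(1+|h|)|a|\big).\tag{13}$$
By (1) and (12), formula (14) below holds at $x=\delta$. Gronwall's inequality gives $a=e^{-i\ell\pi/2}+O(1/k)$. Insert this in (13), integrate, and apply (4) to the terms containing $V_\nu$. We get, on $[\delta,1]$,
$$e^{i\ell\pi/2}a(x)=1+\frac{ic_\nu}{2kx}+\frac{\eta}{k}+O(R).\tag{14}$$

*Step 3: counting eigenvalues.* Let $\vartheta(x,k)$ be the continuous argument of $y'/k+iy$ for $x\le\delta$, and of $af$ for $x\ge\delta$, with $\vartheta(0+,k)=0$. The zeros of $y$ are the points where $\vartheta\in\pi\mathbb Z$, and $\vartheta'>0$ at these points. Indeed, for $x\ge\delta$ both $af$ and $a'f$ are real there, so $\vartheta'=\operatorname{Im}(\bar ff')/|f|^2$. By Sturm's theorem, $k^2$ is the $n$-th eigenvalue exactly when $\vartheta(1,k)=n\pi$.

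For bounded $k$ we have $f=e^{ikx}\prod_j(-T_j)+O(1/\kappa)$. So the coefficients of (13) converge in $L^1$ to those of the free problem. The initial values converge too, hence $a\to a^0$ uniformly. Thus $\vartheta(1,k)\to\vartheta^0(1,k)+N\pi$ locally uniformly in $k$. Since $\lambda_1(\ell,0)>1$, this proves (a). It also proves (b) for bounded $m$.

*Step 4: large $m$.* For large $k$, the branch of $\arg a$ fixed by $\vartheta$ is the one near $-\ell\pi/2$. For $h=0$ this holds because the $n$-th positive zero of $u_\ell$ is $(n+\ell/2)\pi+o(1)$. It persists along the path $th$, $0\le t\le1$.

The equation $\vartheta(1,\sqrt\lambda)=(N+n)\pi$ and (14) now give, with $k=k_m$,
$$\sqrt{\lambda_{\nu,m}}=k-\frac{c_\nu}{2k}-\frac{\operatorname{Im}\eta(1,k)}k+O(R).$$
Substitute this value in (12) and (14). On all of $[0,1]$ we obtain $2y^2=\Gamma_{\nu,m}+E_m/k+O(R)$, where
$$E_m=2|f_m|^2\operatorname{Re}\eta-2\epsilon\operatorname{Re}\Big(f_m^2\big(\eta-ix\operatorname{Im}\eta(1,k)\big)\Big).$$

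It remains to normalize. By (4), $\int E_m=\epsilon\int(1-x)h\operatorname{Im}f_m^2+O(1/m)$. Lommel's identity
$$2\int_0^zu_\ell^2=z\,u_\ell'^2+(z-c_\nu/z)u_\ell^2-u_\ell u_\ell'$$
and (1) give $\int_0^\delta\Gamma_{\nu,m}=\int_0^\delta(1-\epsilon\cos2kx)+O(m^{-2})$. Together with (4) and (7), this yields
$$2\|y\|^2=\Theta'(k_m)+O(m^{-2}+\tau_m/m).\tag{15}$$
Formula (10) follows. ∎

## 4. The linearized problem

Consider real arrays $y=\big(y_0,(y_{1,m})_{m\in M_1},(y_{2,m})_{m\in M_2}\big)$ whose entries tend to zero. The *coordinates* of $y$ are $y_0$ and the following numbers.

* First kind: $y_{1,m}$ for $m\in M_1$.
* Second kind, odd case: $y_{2,m}$ for $m\in M_2$.
* Second kind, even case: $m(d_{m+1}-d_{m-1})$ for $m\in M_2+1$, where $d_m=y_{2,m}-y_{1,m}$.

In both cases the indices of the two kinds have opposite parity. Let $Y$ be the Hilbert space of arrays with square-summable coordinates, normed so that the coordinates identify it with $\ell^2$. Finitely supported arrays are dense in $Y$.

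For admissible $q$ put
$$F(q)=\Big(\int q,\ \big(\lambda_{\nu,m}(q)-\textstyle\int q\big)_{\nu,m}\Big),\qquad dF(q)w=\Big(\int w,\ \big(\textstyle\int w\,(g_{\nu,m}-1)\big)_{\nu,m}\Big).$$
Only differences of values of $F$ will be measured in $Y$.

Let $P$ be the orthogonal projection onto $\{s_1,\dots,s_N\}^\perp$, and put $L_\xi=dF(Q_\xi)P$. Let $L_0$ be $dF(0)$ for $N=0$. Neither $Y$ nor $L_0$ depends on $N$, $\delta$ or $\kappa$. In this section $U_\ell$ and $U_*$ act by their formulas on $(0,\delta)$ and as the identity on $(\delta,1)$.

**Lemma 3.** *The coordinates of $dF(q)w$ of the first and second kinds are the integrals of $w$ against*
$$\pm U_{\ell_1}\operatorname{Re}f_m^2\qquad\text{and}\qquad\pm\mu\,U\operatorname{Re}f_m^2,$$
*up to a possible term $Q/(2\omega)$ and an error $O(1/m+\tau_{m-1}+\tau_{m+1})$. The signs do not depend on $m$. In the odd case $\mu=1$ and $U=U_{\ell_2}$. In the even case $\mu=\frac{4c}\pi\varphi(x)\sin\pi x$ and $U=U_*$.*

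*Proof.* Everything follows from (2), (3) and (10), except the second kind in the even case. There let $\Psi=\Phi_{\ell_2}-\Phi_{\ell_1}$. By (1) and (2),
$$\Psi=\frac{\epsilon c\sin2z}z+O(z^{-2}),\quad\Psi'=O(z^{-1}),\quad\Psi''+4\Psi=O(z^{-2}),\quad z\Psi'=2\epsilon c\,U_*\cos2z.$$
The term $E_m$ cancels in $g_{2,m}-g_{1,m}$. Also $\Theta'(k_{m+1})-\Theta'(k_{m-1})=O(m^{-2})$. So it suffices to examine $\Gamma_{2,m}-\Gamma_{1,m}$.

For $x>\delta$ this difference is $\epsilon c\,\varphi\operatorname{Im}f_m^2/k_m$, and (5) gives the claim.

For $x\le\delta$ it is
$$\Psi(k_mx)-\frac{\epsilon cx}{k_m}\sin2k_mx+O(m^{-2})=(1-x^2)\Psi(k_mx)+O(m^{-2}).$$
The bound on $\Psi'$ lets us replace $k_{m\pm1}$ by $k_m\pm\pi/2$, with error $O(m^{-2})$. The bound on $\Psi''+4\Psi$ then gives
$$\Psi(k_{m+1}x)-\Psi(k_{m-1}x)=\sin(\pi x)\Psi'(k_mx)+O(m^{-2}).$$
Multiply by $m(1-x^2)$ and use the formula for $z\Psi'$. ∎

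Since $\sum_m\|Q/\omega(k_m)\|^2=O(1)$, Lemma 3 and (6) show that $dF(q):L^2\to Y$ is uniformly bounded. The rows of $dF(q)-dF(Q_\xi)$ are $O(1/m+\tau_{m-1}+\tau_{m+1})$. Each fixed row tends to zero by Lemma 2(a). Summing squares gives
$$\sup_{\|h\|\le\kappa^{-1/3}}\|dF(Q_\xi+h)-dF(Q_\xi)\|\to0.\tag{16}$$
For fixed $\kappa$, the same argument with $h=Q_{\xi'}-Q_\xi\to0$ shows that $L_\xi$ is norm continuous in $\xi$.

Identify $a=(a_m)_{m\ge0}\in\ell^2$ with the function $a(x)=\sum a_m\cos m\pi x$, and set
$$\mathcal Ca=\sum_{m\ge1}a_m\operatorname{Re}f_m^2.$$

**Lemma 4.** *For large $\kappa$, $\ \sum_{m\ge1}a_m^2\le C\|P\mathcal Ca\|^2$.*

*Proof.* We build an almost biorthogonal system, as in [9]. We have
$$\frac{(f^2)'}{2ik}=f^2+\sum_jb^{2j-2}\frac{\kappa^2}{(k-i\kappa)^2}\Big(\frac{T_j'}\kappa e^{2ikx}+iT_jT_j'\,\frac{e^{2ikx}}k\Big).$$
Define $f_m^*$ by this formula at $k=k_m$, with the last $e^{2ikx}/k$ replaced by
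$$\frac{e^{2ikx}-e^{2ik\xi_j}}k=2i\int_{\xi_j}^xe^{2ikt}dt.$$
Since $\||y|^{1/2}T'\|=O(1)$, (6) and the Cauchy–Schwarz inequality give $\|\sum a_mf_m^*\|\le C\|a\|$. By (9) and the oddness of $T$, $\int f_m^*s_j=O(\kappa^{-\infty}/m)$.

It therefore suffices to show that the matrix $\int\operatorname{Re}f_m^2\operatorname{Re}f_n^*$ is $\frac12I+o(1)$ in operator norm. We have $TT'=s'/(4\kappa^2)+O(\kappa^{-\infty})$. So by (9) we may replace $f_n^*$ by $(f_n^2)'/(2ik_n)$ in this matrix.

Allow negative $n$, with $k_{-n}=-k_n$ and $f_{-n}=\bar f_n$. Let $w=f_mf_n'-f_m'f_n$. Then
$$w'=(k_m^2-k_n^2)f_mf_n+O(\kappa^{-\infty}),\qquad f_m^2(f_n^2)'-(f_m^2)'f_n^2=2f_mf_nw,$$
and $w=i(k_n-k_m)f_mf_n$ at both endpoints. For $|n|\ne m$ it follows that
$$\int_0^1f_m^2\frac{(f_n^2)'}{2ik_n}=\frac{(-1)^{m+n}-1}{2i(k_m+k_n)}+O\Big(\frac{\kappa^{-\infty}}{|n|\,\big|m-|n|\big|}\Big).$$
The main term is purely imaginary, and the errors have Hilbert–Schmidt norm $o(1)$. For $n=m$ the integral is zero. For $n=-m$ its real part is $k_m^{-1}\int|f_m|^2\operatorname{Im}(\bar f_mf_m')=1+O(1/\kappa)$. Averaging the real parts for $n$ and $-n$ proves the claim. ∎

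**Proposition 5.** *The space $Z=\ker L_0^*$ is finite-dimensional. Let $\Pi$ be the orthogonal projection of $Y$ onto $Z$. Then $\|\Pi L_\xi\|\to0$. For large $\kappa$, the operator $(I-\Pi)L_\xi$ has a uniformly bounded right inverse $R_\xi:Z^\perp\to\operatorname{ran}P$, continuous in $\xi$.*

*Proof.* Limits are taken along arbitrary sequences with $\kappa\to\infty$ and $\xi\in\Xi$. We first prove:
$$\text{if }z\rightharpoonup0\text{ in }Y\text{ and }L_\xi^*z\to0,\text{ then }z\to0.\tag{17}$$

For $w\rightharpoonup0$ in $L^2$ and fixed $\chi\in C[0,1]$ we have four facts.

1. $\mathcal Cw\rightharpoonup0$, by (4) and (6).
2. $P\mathcal Cw\to0$ implies $w\to0$, by Lemma 4.
3. $\chi\,\mathcal Cw-\mathcal C(\chi w)\to0$. For $\chi=\cos\pi x$ this follows from (5), and in general from Weierstrass' theorem. Also $\|[\chi,P]\|\to0$, since $s_j$ concentrates at $\xi_j$.
4. If $\chi(0)=0$, then $\chi(U-I)$ and $(U-I)\chi$ are compact. Hence $[\chi,U]$ is compact for every $\chi$. The same holds for $U_{\ell_1}$.

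Let $a$ and $\tilde a$ be the cosine series formed from the two kinds of coordinates of $z$, with the signs of Lemma 3 absorbed. That lemma gives
$$L_\xi^*z=P\big(U_{\ell_1}\mathcal Ca+\mu\,U\mathcal C\tilde a\big)+o(1)\quad\text{in }L^2.\tag{18}$$
By facts 1–4, $\chi(a+\mu\tilde a)\to0$ whenever $\chi(0)=0$.

One of $a,\tilde a$ is even under $x\mapsto1-x$ and the other is odd. Hence also $\chi\cdot(a-\mu(1-x)\tilde a)\to0$ whenever $\chi(1)=0$. Since $\mu(x)+\mu(1-x)>0$ on $[0,1]$, both $\chi a$ and $\chi\tilde a$ tend to zero whenever $\chi(0)=\chi(1)=0$.

Now take $\chi$ supported in $[0,\delta)$ with $\chi(0)=1$. Then $\chi(a-\mu(1)\tilde a)\to0$. Multiplying (18) by $\chi$ gives
$$\big(\mu(1)U_{\ell_1}+\mu(0)U\big)\,\chi\,\mathcal C\tilde a\to0.$$
The operator in parentheses is $U_{\ell_1}+U_{\ell_2}$ in the odd case and $4cU_*$ in the even case. By Lemma 1 and facts 2 and 3, $\chi\tilde a\to0$, and hence $\chi a\to0$. Reflection handles the endpoint $1$. This proves (17).

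Applied with $N=0$, (17) shows that $Z$ contains no infinite orthonormal sequence. By Lemma 2(a) and uniform boundedness, $L_\xi^*\to L_0^*$ strongly. Hence $\|L_\xi^*\Pi\|\to0$.

Finally, $L_\xi^*$ is uniformly bounded below on $Z^\perp$. Otherwise there would be unit vectors $z\perp Z$ with $L_\xi^*z\to0$ and $z\rightharpoonup z_\infty$. By (18) and fact 1, $L_\xi^*(z-z_\infty)\rightharpoonup0$. So $L_0^*z_\infty=0$, which forces $z_\infty=0$ and contradicts (17). We may therefore take
$$R_\xi=L_\xi^*\big((I-\Pi)L_\xi L_\xi^*|_{Z^\perp}\big)^{-1}.\qquad∎$$

## 5. Rearranging the wells

A *configuration* is a pair $p=(\xi,\beta)$, with $\xi\in\Xi$ and $\beta$ in a fixed bounded subset of $\mathbb R^N$. Its *levels* are
$$e_{\nu j}=V_\nu(\xi_j)+\beta_j.$$
The pair $(e_{1j},e_{2j})$ determines the $j$-th well, since $W(\xi_j)=e_{2j}-e_{1j}$ and $\beta_j=(c_2e_{1j}-c_1e_{2j})/c$. Set
$$q_p=Q_\xi+h_p\in C_c^\infty(0,1),\qquad h_p=\sum_j(\beta_j\sigma_j+r_j).$$

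In the odd case we put $r_j=0$ and $\gamma=0$. In the even case the norm of $Y$ is stronger, and $r_j$ is needed to cancel a small reflected wave. That wave involves
$$J_j(k)=\frac1\omega\int f^2\big(s_j+2(x-\xi_j)s_j'\big)=O(1/\kappa).$$

**Definition of $r_j$ in the even case.** Put $t=k/\kappa$. Use (8) with $w=1-4z\tanh z$, together with $6S^4=4S^2-(S^2)''$. Up to $O(\kappa^{-\infty}k^{-2})$, this gives
$$J_j=-\frac{2e^{2ik\xi_j}b^{2j-2}}{\kappa(t-i)^2}\,\widehat{S^2}(t).$$

Let $\varrho=S^2w$, where $w''+2S^2w=8$. By variation of constants $w$ grows at most polynomially, so $\varrho$ is a Schwartz function. Adding a multiple of $\sigma$, we arrange that $\int S^2\varrho=0$.

Let $n_j$ be the number of wells to the left of $1-\xi_j$. Define a real Schwartz function $\varrho_j$ by
$$\widehat{\varrho_j}(t)=-2\Big(\frac{t+i}{t-i}\Big)^{2(N-n_j-j+1)}\frac{\widehat{S^2}(t)}{(t+i)^2}.$$
At $k=k_m$ we have $e^{2ik}b^{2N}=(-1)^m$. This and (8) give, up to $O(\kappa^{-\infty}m^{-2})$,
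$$\int f_m^2\,\varrho[\xi_j]=J_j,\qquad\int f_m^2\,\varrho_j[1-\xi_j]=(-1)^m\overline{J_j}.\tag{19}$$
Setting $t=0$ shows that $\int\varrho\tanh^2z=\int\varrho=\int\varrho_j=4$. We define
$$r_j=\gamma(\xi_j)\big(\varrho[\xi_j]-\epsilon\,\varrho_j[1-\xi_j]\big),\qquad\gamma(x)=\frac1{2x^3\big(\varphi(x)+\varphi(1-x)\big)}.$$

In both cases $\|h_p\|=O(\kappa^{-1/2})$, so $q_p$ is admissible.

**Lemma 6.** *Let $h\in\operatorname{ran}P$ and $\|h\|=O(1/\kappa)$. The $N$ lowest eigenvalues of $H_{\ell_\nu}(q_p+h)$ are the numbers $-\kappa^2+e_{\nu j}$, in increasing order, up to $O(1/\kappa)$.*

*Proof.* Let $A=H_{\ell_\nu}(q_p+h)+\kappa^2$, and let $\phi_j$ be the normalization of $S[\xi_j]$. Then $\phi_j^2=-s_j/(4\kappa)+O(\kappa^{-\infty})$. It follows that $\|A\phi_j\|=O(1)$, and that the matrix $\langle A\phi_j,\phi_{j'}\rangle$ is diagonal with entries $e_{\nu j}+O(1/\kappa)$.

By Lemma 2(a), $A\ge\kappa^2$ on the orthogonal complement of its first $N$ eigenfunctions. So a unit vector in the span of the $\phi_j$ has a component of norm $O(\kappa^{-2})$ in that complement. Removing this component changes its norm and its quadratic form by $O(\kappa^{-2})$. The min–max principle finishes the proof. ∎

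The other eigenvalues are governed by an array-valued function $\mathcal E$ on $(0,1)$. Write
$$[w_1,w_2]=\Big(0,\ \big(\textstyle\int w_\nu(g^0_{\nu,m}-1)\big)_{\nu,m}\Big),\qquad D(x)=\Big(1,\ \big(g^0_{\nu,m}(x)-1\big)_{\nu,m}\Big).$$
Define $\mathcal E$ entrywise by $\mathcal E(1/2)=0$ and
$$\mathcal E'(x)=-2\Big(0,\ \big(V_\nu'(x)(g_{\nu,m}^0(x)-1)\big)_{\nu,m}\Big)+4\frac d{dx}\Big(\gamma(x)\big(D(x)-\epsilon D(1-x)\big)\Big).\tag{20}$$

**Lemma 7.** *The function $\mathcal E$ is continuous with values in $Y$, and $\Pi\mathcal E$ is locally absolutely continuous. If $z\in Z$ and $\langle z,\mathcal E\rangle'$ is a constant multiple of $W'$ almost everywhere, then $z=0$.*

*Proof.* By (1) and McMahon's expansion of the Bessel zeros, on compact subsets of $(0,1)$ there is a termwise differentiable asymptotic expansion
$$g^0_{\nu,m}\sim1-\epsilon\cos m\pi x+\frac{2\epsilon c_\nu\varphi}{m\pi}\sin m\pi x+\sum_{n\ge2}m^{-n}\operatorname{Re}\big(\alpha_{\nu n}(x)+\tilde\alpha_{\nu n}(x)e^{im\pi x}\big)$$
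with smooth coefficients.

In the even case, the leading parts of the two terms of (20) are $\mp4\epsilon c_\nu x^{-3}\cos m\pi x$, and they cancel. The entries of $\mathcal E'$ are then $m^{-1}\operatorname{Re}(\theta_\nu(x)e^{im\pi x})+O(m^{-2})$, with smooth $\theta_\nu$. So in both cases the coordinates of $\mathcal E'$ of each kind have the form $\operatorname{Re}(\theta(x)e^{im\pi x})+O(1/m)$.

By Bessel's inequality, $\|\int\chi\mathcal E'\|_Y\le C\|\chi\|$ for $\chi$ supported in a fixed compact set. This proves the first assertion.

Now let $z$ be as stated. Take $w\in C_c^\infty(0,1)$ and $\chi=w'/W'$. Then $z\perp\int\chi\mathcal E'$. The second term of (20) contributes an element of $\operatorname{ran}L_0$ to this integral. Also $[\chi V_1',\chi V_1']=L_0(\chi V_1')$, because $\int\chi V_1'=0$. Hence
$$z\perp[0,w'].\tag{21}$$

We extend (21) to all $w\in C^\infty[0,1]$ with $w(0)=w(1)=0$. It suffices to prove that
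$$\|[0,u]\|_Y\le C\big(\|u\|+\|x(1-x)u'\|\big)$$
for smooth $u$ supported near one endpoint. Indeed, cutting $w$ off at distance $\varepsilon$ from the endpoints changes $w'$ by $O(\varepsilon^{1/2})$ in the norm on the right.

In the odd case this bound is already known. In the even case, use (10) with $N=0$ and $h=0$. Near $x=0$ put $X(k)=\int u(x)\Phi_{\ell_2}(kx)\,dx$. Then
$$kX'(k)=-\int(xu)'\,\Phi_{\ell_2}(kx)\,dx.$$
By (2) and Plancherel's theorem, this has $L^2(dk)$ norm at most $C\|(xu)'\|$. The Cauchy–Schwarz inequality then bounds the weighted differences of $X$ that define the norm of $Y$. Near $x=1$ the same argument applies with $\cos2k(1-x)$. The remaining terms of (10) contribute $O(\|u\|)$.

So (21) holds for all such $w$. Also $z\perp[w',0]=L_0w'-[0,w']$.

Let $\psi_n$ be the normalized eigenfunctions of $H_{\ell_\nu}(0)$, with eigenvalues $\lambda_n$, and let $\phi_n=v_{\ell_\nu}(\sqrt{\lambda_n}\,x)$. The function $w=\psi_n\phi_n$ is smooth on $[0,1]$ and vanishes at both ends. With $\mathsf W$ denoting the Wronskian,
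$$2\int(\psi_j^2-1)w'=\int\big(\psi_j\phi_n\mathsf W(\psi_j,\psi_n)+\psi_j\psi_n\mathsf W(\psi_j,\phi_n)\big).$$
For $j=n$ this equals $\mathsf W(\psi_n,\phi_n)\ne0$. For $j\ne n$ the integrand is the derivative of $\mathsf W(\psi_j,\psi_n)\mathsf W(\psi_j,\phi_n)/(\lambda_j-\lambda_n)$, which vanishes at both ends.

Since also $L_01=(1,0,0)$, the vector $z$ is orthogonal to every finitely supported array. Thus $z=0$. ∎

**Lemma 8.** *Suppose that $\sum_j(\tilde e_{\nu j}-e_{\nu j})=O(\kappa^{-3/4})$ for $\nu=1,2$. Then, uniformly in $p$ and $\tilde p$,*
$$\kappa\big(F(q_{\tilde p})-F(q_p)\big)=\sum_j\big(\mathcal E(\tilde\xi_j)-\mathcal E(\xi_j)\big)+o(1)\quad\text{in }Y.$$

*Proof.* We move the wells of $Q_\xi$ one at a time, and use
$$F(q_p)-F(Q_\xi)=\int_0^1dF(Q_\xi+th_p)\,h_p\,dt.\tag{22}$$

*Step 1: the derivative in $\xi_j$.* Take $q=Q_\xi$ and drop the indices $\nu,m$. We have $\partial_{\xi_j}\lambda=-\int s_j'g$. As in KdV theory,
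$$g'''=4(Q+V-\lambda)g'+2(Q+V)'g,\qquad s'''=(6s+4\kappa^2)s'+O(\kappa^{-\infty}).$$
Multiply the first equation by $s_j$ and integrate by parts. This gives
$$2\big(\kappa^2+\lambda-V(\xi_j)\big)\int s_j'g=\int X_jg+O(\kappa^{-\infty}),\qquad X_j=V's_j+2\big(V-V(\xi_j)\big)s_j'.$$
Since $\|X_j\|_{L^1}=O(\kappa)$ and $\lambda=k_m^2+O(1)$, we get
$$\partial_{\xi_j}\lambda=-\frac1{2\omega}\int X_jg+O\Big(\frac1{\kappa m^2}\Big).\tag{23}$$
Moreover $s_jX_j$ is the derivative of $(V-V(\xi_j))s_j^2$, and $s$ is even. Hence
$$\int s_jX_j=0,\qquad\int X_j=-\int V's_j=4\kappa V'(\xi_j)+O(1/\kappa).\tag{24}$$

*Step 2: each entry converges.* Fix $m$. By Lemma 2(a), (23) and (24),
$$\kappa\,\partial_{\xi_j}\lambda\to-2V'(\xi_j)g^0(\xi_j).$$
The mean of $Q_\xi$ does not depend on $\xi$. In (22), Lemma 2(a) gives $\kappa\int g\sigma_j\to0$, while $\kappa\int\sigma_j\to2$. It also gives, entrywise,
$$\kappa\,dF\,r_j\to4\gamma(\xi_j)\big(D(\xi_j)-\epsilon D(1-\xi_j)\big).$$
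By hypothesis, $\sum_j\beta_j$ and $\sum_jV_\nu(\xi_j)$ change by $o(1)$ from $p$ to $\tilde p$. So the asserted formula holds in each entry.

*Step 3: the tails.* Call an array *tame* if $y_{\nu,m}=O(1/(\kappa m))$ and, in the even case, also $y_{2,m}-y_{1,m}=O(1/(\kappa m^2))$. The coordinates of a tame array are $O(1/(\kappa m))$. Below, $k=k_m$.

Insert (10), with $h=0$, into (23). By (3) and (24),
$$\int X_j|f_m|^2=4\kappa V'(\xi_j)+O(1/\kappa).$$
Substituting $x=\xi_j+y$ shows that $\int X_jf_m^2=e^{2ik\xi_j}B(\xi_j)$. Here $B$ does not depend on the other positions, and $B,B',B''=O(\kappa)$. The integral $\int\varphi X_jf_m^2$ has the same form. Furthermore, by (4),
$$e^{2ik\xi_j}B=V'(\xi_j)\,\omega J_j+O(\kappa/k),$$
because $X_j-V'(\xi_j)\big(s_j+2(x-\xi_j)s_j'\big)$ has variation $O(\kappa)$.

Now integrate (23) in $\xi_j$. Integrate by parts twice in the term with $\operatorname{Re}f_m^2$, and once in the term with $\varphi$. Up to a constant independent of $\xi$ and an error $O(1/(\kappa m^2))$,
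$$\lambda_{\nu,m}(Q_\xi)=-\sum_j\Big(\frac{2\kappa V_\nu(\xi_j)}{\omega\Theta'}+\frac{\epsilon c_\nu}{2k\xi_j^3}\operatorname{Im}J_j\Big).\tag{25}$$
In the odd case the terms with $J_j$ are tame.

Next insert (10) into (22). Here $\tau_m=O(1/m)$ by (4), and $\|h_p\|_{L^1}=O(1/\kappa)$. So the contributions of $E_m$, of the error term, and of $(1/\Theta'-1)\int h_p$ are tame. By (4), we may freeze $\varphi$ at the centre of each bump, with error $O(1/(\kappa m^2))$. With the same error, (3), (9) and (19) give
$$\int(\Gamma_{\nu,m}-1)\sigma_j=-\frac{2\kappa}\omega,$$
and, in the even case,
$$\int(\Gamma_{\nu,m}-1)r_j=\frac{\epsilon c_\nu}k\gamma(\xi_j)\big(\varphi(\xi_j)+\varphi(1-\xi_j)\big)\operatorname{Im}J_j=\frac{\epsilon c_\nu}{2k\xi_j^3}\operatorname{Im}J_j.$$
This cancels the corresponding term of (25).

In both cases, therefore, the $(\nu,m)$ entry of $F(q_{\tilde p})-F(q_p)$ equals
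$$-\frac{2\kappa}{k_m^2+\kappa^2-2N\kappa}\sum_j(\tilde e_{\nu j}-e_{\nu j})$$
plus a tame term. After multiplication by $\kappa$, the displayed array has coordinates $O(\kappa^{5/4}/\omega)$, and hence norm $O(\kappa^{-1/4})$. The tame term then has coordinates $O(1/m)$. Step 2 and dominated convergence complete the proof. ∎

## 6. Proof of Theorem 1

Let $d=\dim Z$ and $G=\Pi\mathcal E\circ W^{-1}:(c,\infty)\to Z$. Both depend only on $\ell_1$ and $\ell_2$.

**Blocks.** A block consists of three wells and has parameters $w$, $\eta>0$, $\alpha$ and $t$. It has two states, given by the following level pairs $(e_1,e_2)$. (This is a switching component in the sense of discrete tomography.)

| State A | $W(\xi)$ | State B | $W(\xi)$ |
|---|---|---|---|
| $(\alpha+\eta-t,\ \alpha+w)$ | $w-\eta+t$ | $(\alpha+2\eta,\ \alpha+w+\eta)$ | $w-\eta$ |
| $(\alpha+2\eta,\ \alpha+w+2\eta)$ | $w$ | $(\alpha,\ \alpha+w)$ | $w$ |
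| $(\alpha,\ \alpha+w+\eta)$ | $w+\eta$ | $(\alpha+\eta-t,\ \alpha+w+2\eta)$ | $w+\eta+t$ |

The two states have the same set of first levels and the same set of second levels. At $t=0$ they also have the same positions. If $G$ is differentiable at $w\pm\eta$, then passing from A to B changes $\sum_j\Pi\mathcal E(\xi_j)$ by
$$t\,\big(G'(w+\eta)-G'(w-\eta)\big)+o(t).\tag{26}$$

**Choice of blocks.** By Lemma 7, for every proper subspace of $Z$, the vector in parentheses in (26) lies outside that subspace for a set of $(w,\eta)$ of positive measure. So we can choose successively $K$ groups of $d+1$ blocks with two properties.

* In each group, the vectors belonging to the first $d$ blocks form a basis of $Z$.
* At $t=0$, all the points $\xi_j$ and $1-\xi_j$ are distinct. This excludes only a null set at each step.

Choose the offsets $\alpha$ far apart, so that for each $\nu$ the $N=3K(d+1)$ levels are distinct. Now fix $\delta$ and a box $\Xi$ around these positions.

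Keep $t=0$ in the last block of each group. The other values of $t$ form a vector $\mathbf t\in\mathbb R^{Kd}$. Let $p_0(\mathbf t)$ have all blocks in state A. For $1\le r\le K$, let $p_r(\mathbf t)$ have group $r$ in state B and all other groups in state A.

Let $\Omega(\mathbf t)\in Z^K$ list the changes of $\sum_j\Pi\mathcal E(\xi_j)$ from $p_0$ to the $p_r$. By (26), $\Omega(\mathbf t)=\Lambda\mathbf t+o(|\mathbf t|)$ with $\Lambda$ invertible. Fix $\rho_0>0$, independent of $\kappa$, so small that for $|\mathbf t|\le\rho_0$:

* the positions stay in the interior of $\Xi$;
* the levels keep their strict order;
* $|\Lambda^{-1}\Omega(\mathbf t)-\mathbf t|\le\rho_0/2$.

Finally, let $\theta=(\theta_1,\dots,\theta_K)\in(\mathbb R^{2N})^K$ with $|\theta|\le\kappa^{-3/4}$. Define $p_r(\mathbf t,\theta)$ by adding $\theta_r$ to the $2N$ levels of $p_r(\mathbf t)$, listed in increasing order for each $\nu$.

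**The infinite-dimensional equations.** Put
$$q_0=q_{p_0(\mathbf t)},\qquad q_r=q_{p_r(\mathbf t,\theta)}+R_\xi y_r,\quad y_r\in Z^\perp,$$
where $\xi$ is the position vector of $p_r(\mathbf t,\theta)$. By Lemma 8, $\Delta_r=F(q_{p_r(\mathbf t,\theta)})-F(q_0)$ is $O(1/\kappa)$ in $Y$.

By Proposition 5 and (16), the equation $(I-\Pi)\big(F(q_r)-F(q_0)\big)=0$ has the form
$$y_r+(I-\Pi)\Delta_r+\mathcal N(y_r)=0.$$
Here $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant $o(1)$ on balls of radius $O(1/\kappa)$. The contraction principle gives a solution $y_r=O(1/\kappa)$, continuous in $(\mathbf t,\theta)$.

**The remaining equations.** Since $\|\Pi L_\xi\|\to0$, Lemma 8 and (16) give
$$\Lambda^{-1}\Big(\kappa\,\Pi\big(F(q_r)-F(q_0)\big)\Big)_{r}=\Lambda^{-1}\Omega(\mathbf t)+o(1).$$
By Lemma 6,
$$\big(\lambda_n(\ell_\nu,q_r)-\lambda_n(\ell_\nu,q_0)\big)_{r,\ \nu,\ n\le N}=\theta+O(1/\kappa).$$

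The two left-hand sides define a continuous map $\mathcal F$ on the product of balls $\{|\mathbf t|\le\rho_0\}\times\{|\theta|\le\kappa^{-3/4}\}$. For large $\kappa$, the map $\mathrm{id}-\mathcal F$ sends this product into itself. By Brouwer's theorem, $\mathcal F$ has a zero.

At this zero $F(q_r)=F(q_0)$, and the lowest $N$ eigenvalues agree as well. So $q_0,\dots,q_K$ have the same two spectra.

**The potentials are distinct.** For $r\ne r'$, some block is in different states in $q_r$ and $q_{r'}$. The two values of $\beta_j$ for its middle well differ by $2\eta+o(1)$. Let $I$ be the interval of radius $3\delta/2$ about $W^{-1}(w)$. We have $\int s_j\sigma_j=-4\kappa+o(1)$ and $\int s_jr_j=o(1)$, and the correction lies in $\operatorname{ran}P$. So each of the two potentials satisfies
$$\int_Iq^2=\|s\|^2-8\kappa\beta_j+o(1).$$
These two values differ for large $\kappa$. ∎

## 7. Proof of Theorem 2

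The proof is an infinite-dimensional form of the moment-map convexity for isospectral Jacobi matrices, due to Bloch, Flaschka and Ratiu [1].

Let $q$ and $\tilde q$ have the same data. Let $\phi(x,\lambda)$ and $\tilde\phi(x,\lambda)$ be their solutions asymptotic to $x^{\ell+1}$ at $0$, and take $\psi_n,\tilde\psi_n$ positive near $0$. Put
$$e^{t_n}=\|\tilde\phi(\cdot,\lambda_n)\|/\|\phi(\cdot,\lambda_n)\|.$$
For $N=0$ and large $m$, the proofs of (11) and (15) need only that $\|h\|$ is bounded, and (11) holds on all of $(0,1]$. Hence
$$\sum_n|t_n|<\infty,\qquad|\tilde\psi_n^2-\psi_n^2|\le Cn^{-1}\min(1,n^2x^2).\tag{27}$$

Define a bounded invertible operator by $A\psi_n=e^{t_n}\tilde\psi_n$. We claim that $AL^2(x,1)=L^2(x,1)$ for every $x\in(0,1)$.

We use Levinson's contour argument. Let $\chi(\cdot,\lambda)$ solve the equation for $q$ with $\chi(1)=0$ and $\chi'(1)=1$. For real $u\in C_c^\infty(x,1)$ and $v\in C_c^\infty(0,x)$, the residues of
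$$\frac1{\phi(1,\lambda)}\int u\,\chi(\cdot,\lambda)\int v\,\tilde\phi(\cdot,\lambda)$$
add up to $\pm\langle Au,v\rangle$. On the large circles $|\lambda|^{1/2}=(n+\frac{\ell+1}2)\pi$, the standard solution estimates [8, §2] give
$$\tilde\phi(x_1,\lambda)\chi(x_2,\lambda)/\phi(1,\lambda)=O(|\lambda|^{-1/2})\qquad(x_1\in\operatorname{supp}v,\ x_2\in\operatorname{supp}u).$$
Also $\int u\chi=\lambda^{-1}\int(H_\ell(q)u)\chi$. So the contour integrals tend to zero, and $\langle Au,v\rangle=0$. The same argument applies to $A^{-1}$, which proves the claim.

Let $B\psi_n=t_n\psi_n$. This is a self-adjoint trace class operator. Fix $x$, and let $P_s$ be the orthogonal projection onto $e^{sB}L^2(x,1)$. Then $\dot P_s=(I-P_s)BP_s+P_sB(I-P_s)$, so
$$\frac d{ds}\operatorname{tr}(BP_s)=2\|(I-P_s)BP_s\|_{HS}^2\ge0.\tag{28}$$
By the claim, the unitary map $\psi_n\mapsto\tilde\psi_n$ carries the range of $P_1$ onto $L^2(x,1)$. Therefore
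$$X(x):=\operatorname{tr}(BP_1)-\operatorname{tr}(BP_0)=\sum_nt_n\int_0^x(\psi_n^2-\tilde\psi_n^2)\ \ge0.$$

By (27) we may integrate term by term, and the hypothesis gives
$$2\int_0^1\frac{X(x)}{x^3}\,dx=\sum_nt_n\int_0^1\frac{\psi_n^2-\tilde\psi_n^2}{x^2}\,dx=0.$$
Since $X$ is continuous, $X\equiv0$. By (28), $B$ commutes with the projection onto every $L^2(x,1)$, so it is a multiplication operator. It is also compact, hence $B=0$.

Thus $A$ is unitary and commutes with the same projections. So it is multiplication by a function of modulus one. The positive ground states $\psi_1$ and $\tilde\psi_1$ therefore coincide, and their equations give $q=\tilde q$. ∎
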